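# A direct proof of the normal scalar curvature (DDVV) inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, direct proof of the DDVV inequality in every dimension and codimension. It uses only the spectral theorem and the Cauchy–Schwarz, Bessel and arithmetic–geometric mean inequalities. Unlike the proofs of Lu and of Ge and Tang, it needs no extremal configuration and no variational or continuity argument. The same method gives the equality case and the sharp constants for complex and quaternionic Hermitian matrices.

## 1. Introduction

For real matrices write $\langle A,B\rangle=\operatorname{tr}(AB^T)$, $\|A\|^2=\langle A,A\rangle$ and $[A,B]=AB-BA$. For a real number $t$ write $t_+=\max(t,0)$.

**Theorem 1** (Lu; Ge–Tang). *For all $n,m\ge1$ and all real symmetric $n\times n$ matrices $A_1,\dots,A_m$,*

$$
\sum_{r,s=1}^m\|[A_r,A_s]\|^2\le\Big(\sum_{r=1}^m\|A_r\|^2\Big)^2. \tag{1}
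$$

This is the algebraic form, due to Dillen, Fastenakels and Van der Veken [2], of the inequality $\rho+\rho^\perp\le |H|^2+c$ for submanifolds of space forms. That inequality was conjectured by De Smet, Dillen, Verstraelen and Vrancken [1]. We recall the translation in Section 3.

### Previous proofs

Theorem 1 was proved independently by Lu [7, 8] and by Ge and Tang [5]. These are the two proofs recorded in the survey [3], and I know of no simpler one. Both reduce to mutually orthogonal matrices. Both then consider the eigenvalues $\lambda_i$ of a matrix of norm one, and show by cases that the pairs with $|\lambda_i-\lambda_j|>1$ all share an index.

- **Lu** next bounds the largest eigenvalue of an auxiliary arrow-shaped matrix through its characteristic polynomial, and deduces a weighted commutator inequality. To obtain (1), he takes a configuration attaining the best constant and uses a first-order condition in the size of its largest matrix.
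- **Ge and Tang** prove two bounds for commutators within an orthonormal basis of the symmetric matrices. They obtain (1) by an open-and-closed argument on $SO(n(n+1)/2)$, whose closedness step uses Lagrange multipliers on truncated simplices. They also determine the equality case.

### What is new

The proof below makes two simplifications.

1. **Explicit weights replace the analysis of large eigenvalue gaps.** A one-line estimate gives $(\lambda_i-\lambda_j)^2\le 1+w_{ij}$ for all pairs, where the $w_{ij}$ are product weights of total mass at most one. We never need to know which gaps exceed one, and no auxiliary eigenvalue problem appears.
2. **The inequality $2xy\le x^2+y^2$ replaces the whole extremal or continuity argument.** For orthonormal $Q_r$, the numbers $(\|[Q_r,Q_s]\|^2-1)_+$ form a symmetric nonnegative matrix with row sums at most one. This alone implies (1).

The reduction to orthogonal matrices and the use of Bessel's inequality come from [5, 7]. The statement of the lemma below is equivalent to Lemma 2.3 in the arXiv version of [5]; we prove it from scratch using the new weights. The last step is the classical argument of Schur's test.

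Section 2 is the complete proof of Theorem 1. Section 4 contains two by-products that the proof does not need.

## 2. Proof of Theorem 1

**Lemma.** *Let $Q$ be a real symmetric matrix with $\|Q\|=1$, and let $Q_1,\dots,Q_k$ be orthonormal real symmetric matrices of the same size. Then*

$$
\sum_{s=1}^k\big(\|[Q,Q_s]\|^2-1\big)_+\le1 .
$$

*Proof.* Conjugating all the matrices by one orthogonal matrix, we may assume that $Q=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ with $\lambda_1\ge\dots\ge\lambda_n$. Put $P=\sum_{\lambda_i>0}\lambda_i^2$ and $N=\sum_{\lambda_j<0}\lambda_j^2$, so that $P+N=1$. For $i<j$ define

$$
w_{ij}=\frac{\lambda_i^2}{P}\cdot\frac{\lambda_j^2}{N}\quad\text{if }\lambda_i>0>\lambda_j,
\qquad w_{ij}=0\quad\text{otherwise}.
$$

These weights sum to $1$ if $PN>0$, and all vanish otherwise. We claim that

$$
(\lambda_i-\lambda_j)^2\le 1+w_{ij}. \tag{2}
$$

If $\lambda_i\lambda_j\ge0$, the left side is at most $\max(\lambda_i^2,\lambda_j^2)\le 1$. Otherwise, Cauchy–Schwarz and the inequality $p+q\le1+pq$ for $p,q\in[0,1]$ give

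$$
(\lambda_i-\lambda_j)^2\le(P+N)\Big(\frac{\lambda_i^2}{P}+\frac{\lambda_j^2}{N}\Big)\le1+w_{ij}.
$$

The matrices $E_{ij}=(e_ie_j^T+e_je_i^T)/\sqrt2$, $i<j$, are orthonormal, and $[Q,Q_s]$ has entries $(\lambda_i-\lambda_j)(Q_s)_{ij}$. Hence (2) and $\|Q_s\|=1$ give

$$
\|[Q,Q_s]\|^2=\sum_{i<j}(\lambda_i-\lambda_j)^2\langle Q_s,E_{ij}\rangle^2
\le1+\sum_{i<j}w_{ij}\langle Q_s,E_{ij}\rangle^2. \tag{3}
$$

The last sum is nonnegative. So, by Bessel's inequality for the family $(Q_s)$,

$$
\sum_s\big(\|[Q,Q_s]\|^2-1\big)_+
\le\sum_{i<j}w_{ij}\sum_s\langle Q_s,E_{ij}\rangle^2
\le\sum_{i<j}w_{ij}\le1. \tag{4}
$$

∎

*Proof of Theorem 1.* For an orthogonal $m\times m$ matrix $O$, the substitution $A_r\mapsto\sum_sO_{rs}A_s$ preserves both sides of (1), because it transforms the family of commutators by the orthogonal matrix $O\otimes O$. Choose $O$ to diagonalize the Gram matrix $(\langle A_r,A_s\rangle)$, and discard any zero matrices. Then $A_r=\sqrt{x_r}\,Q_r$, where $x_r>0$ and $Q_1,\dots,Q_k$ are orthonormal.

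Put $\varepsilon_{rs}=(\|[Q_r,Q_s]\|^2-1)_+$. Then $\varepsilon_{rs}=\varepsilon_{sr}\ge0$, and the lemma with $Q=Q_r$ gives $\sum_s\varepsilon_{rs}\le1$. Therefore

$$
\begin{aligned}
\sum_{r,s}\|[A_r,A_s]\|^2
&\le\sum_{r\ne s}(1+\varepsilon_{rs})\,x_rx_s\\
&\le\sum_{r\ne s}x_rx_s+\sum_{r,s}\varepsilon_{rs}\,\frac{x_r^2+x_s^2}{2}\\
&=\sum_{r\ne s}x_rx_s+\sum_r x_r^2\sum_s\varepsilon_{rs}
\;\le\;\Big(\sum_r x_r\Big)^2 .
\end{aligned} \tag{5}
$$

Since $x_r=\|A_r\|^2$, this is (1). ∎

## 3. The geometric statement

Let $M^n$, $n\ge2$, be isometrically immersed in a space form of dimension $n+m$ and curvature $c$, with mean curvature vector $H$. In orthonormal tangent and normal frames $(e_i)$ and $(\xi_r)$, the normalized scalar and normal scalar curvatures are

$$
\rho=\frac{2}{n(n-1)}\sum_{i<j}R(e_i,e_j,e_j,e_i),\qquad
\rho^\perp=\frac{2}{n(n-1)}\Big(\sum_{i<j}\sum_{r<s}\langle R^\perp(e_i,e_j)\xi_r,\xi_s\rangle^2\Big)^{1/2}.
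$$

**Corollary** (the normal scalar curvature conjecture). *At every point of $M$, $\ \rho+\rho^\perp\le|H|^2+c$.*

*Proof.* Let $S_r$ be the shape operator of $\xi_r$, and let $A_r=S_r-\langle H,\xi_r\rangle I$ be its traceless part. The Gauss equation gives

$$
n(n-1)(\rho-c)=n^2|H|^2-\sum_r\|S_r\|^2=n(n-1)|H|^2-\sum_r\|A_r\|^2 .
$$

The Ricci equation gives $\langle R^\perp(e_i,e_j)\xi_r,\xi_s\rangle=\langle[A_r,A_s]e_i,e_j\rangle$. By Theorem 1,

$$
n(n-1)\rho^\perp=\Big(\sum_{r,s}\|[A_r,A_s]\|^2\Big)^{1/2}
\le\sum_r\|A_r\|^2=n(n-1)\big(|H|^2+c-\rho\big).
$$

∎

## 4. Two by-products

Throughout this section $n\ge 2$ and $D=\operatorname{diag}(1,-1,0,\dots,0)/\sqrt2$.

### The equality case

**Proposition 2** (Ge–Tang [5]). *Let $m\ge2$. Equality holds in (1) if and only if*

$$
(A_1,\dots,A_m)=(\mu D,\mu E_{12},0,\dots,0)\quad\text{for some }\mu\ge0,
$$

*up to simultaneous orthogonal conjugation and an orthogonal substitution $A_r\mapsto\sum_sO_{rs}A_s$.*

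*Proof.* These tuples give equality, since $\|[D,E_{12}]\|^2=2$. Conversely, suppose that a nonzero tuple gives equality. Equality throughout (5) says that:

- (a) $\|[Q_r,Q_s]\|^2=1+\varepsilon_{rs}\ge1$ for $r\neq s$;
- (b) $x_r=x_s$ whenever $\varepsilon_{rs}>0$;
- (c) $\sum_s\varepsilon_{rs}=1$ for every $r$, and in particular $k\ge2$.

Follow the proof of the lemma with $Q=Q_1$. Put $\Omega=\{(i,j):\lambda_i>0>\lambda_j\}$ and $V=\operatorname{span}(Q_2,\dots,Q_k)$. By (c), equality holds throughout (4). Thus $P,N>0$, and Bessel's inequality is an equality for each $(i,j)\in\Omega$. Since $E_{ij}\perp Q_1$, these $E_{ij}$ lie in $V$.

Equality in (4), together with (a), also forces equality in (3) for $s\ge2$. So $V$ lies in the span of those $E_{ij}$ for which (2) is an equality. Outside $\Omega$, (2) is strict, because its left side is at most $\max(P,N)<1$. Hence

$$
V=\operatorname{span}\{E_{ij}:(i,j)\in\Omega\},
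$$

and (2) is an equality on $\Omega$.

Now $p+q=1+pq$ forces $p=1$ or $q=1$. So $Q_1$ has exactly one positive eigenvalue or exactly one negative eigenvalue, counted with multiplicity. Let $u$ be a unit eigenvector for that eigenvalue. Then $Q_s=(uv_s^T+v_su^T)/\sqrt2$ for $s\ge2$, with $u,v_2,\dots,v_k$ orthonormal. If $k\ge3$, then

$$
\|[Q_2,Q_3]\|^2=\tfrac14\|v_2v_3^T-v_3v_2^T\|^2=\tfrac12,
$$

contrary to (a).

Thus $k=2$, $\Omega=\{(1,n)\}$ and $Q_2=\pm E_{1n}$. By (c), $(\lambda_1-\lambda_n)^2=2$, so $\lambda_1=-\lambda_n=1/\sqrt2$. By (b), $x_1=x_2$. Permuting the coordinates and, if necessary, changing the sign of $A_2$ gives the stated form. ∎

### Complex and quaternionic Hermitian matrices

For matrices over $\mathbb F=\mathbb R$, $\mathbb C$ or $\mathbb H$, use the real inner product $\langle A,B\rangle=\operatorname{Re}\operatorname{tr}(AB^*)$.

**Theorem 3.** *Let $d=\dim_{\mathbb R}\mathbb F$. For Hermitian $n\times n$ matrices $A_1,\dots,A_m$ over $\mathbb F$,*

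$$
\sum_{r,s}\|[A_r,A_s]\|^2\le\frac{2d}{d+1}\Big(\sum_r\|A_r\|^2\Big)^2 .
$$

*The constant is optimal when $m\ge d+1$.*

The complex constant $4/3$ is due to Ge, Xu, You and Zhou [6]. I have not found the quaternionic constant $8/5$ in the literature. For arbitrary quaternionic matrices the optimal constant is $8/3$ [4].

*Proof.* Put $\kappa=2d/(d+1)$. Checking the two endpoints shows that

$$
1+w\le\kappa\,(1+w/d)\qquad(0\le w\le1). \tag{6}
$$

A Hermitian matrix over $\mathbb F$ is unitarily conjugate to a real diagonal matrix (see [9] for $\mathbb H$). We may therefore begin the proof of the lemma as before. Replace each $E_{ij}$ by the $d$ orthonormal matrices

$$
E^u_{ij}=(u\,e_ie_j^T+\bar u\,e_je_i^T)/\sqrt2,
$$

where $u$ runs over the standard real basis of $\mathbb F$. By (2) and (6), inequality (3) becomes

$$
\kappa^{-1}\|[Q,Q_s]\|^2\le1+\sum_{i<j}\sum_u\frac{w_{ij}}{d}\,\langle Q_s,E^u_{ij}\rangle^2 .
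$$

The weights again have total mass at most one. By Bessel's inequality, the symmetric matrix $\varepsilon_{rs}=(\kappa^{-1}\|[Q_r,Q_s]\|^2-1)_+$ has row sums at most one. The reduction to orthonormal $Q_r$ is unchanged, and (5) holds with its left side divided by $\kappa$. This proves the inequality.

For optimality, take the $d+1$ matrices $D$ and $E^u_{12}$, and let the remaining matrices be zero. These $d+1$ matrices have norm one, and the commutator of any two distinct ones has squared norm $2$. Both sides of the inequality then equal $2d(d+1)$. ∎
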